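\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ex}{\mathrm e}
\newcommand{\Ed}[1]{E{\downarrow_{#1}}}
\newcommand{\Aut}{\operatorname{Aut}_\partial(\T)}
\newcommand{\SAut}{\Sigma\!\operatorname{Aut}_\partial(\T)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lc}{lc}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
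\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}

\title[Homogeneity of Transseries]{Homogeneity of the Differential Field of Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the automorphisms of the differential field $\T$ of transseries without assuming strong additivity. Every isomorphism between ordered differential subfields of $\T$ that contain $\R$ and have bounded exponential height and logarithmic depth extends to an automorphism. Hence $\T$ is strongly $\aleph_0$-homogeneous, and the strong automorphisms form a subgroup of index $2^{2^{\aleph_0}}$. We show that they are exactly the automorphisms preserving logarithmic depth, and that the full automorphism group has trivial center.
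\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The differential field $\T$ of \emph{transseries} is obtained from $\R$ and an indeterminate $x$ by field operations, exponentials, logarithms, and infinite sums; see \cite{DMM} or \cite[Appendix~A]{ADH}. It is a directed union of Hahn fields $E_{m,n}$. Roughly speaking, $E_{m,n}$ consists of the series built from real powers of the $n$th iterated logarithm $\ell_n$ of $x$ using at most $m$ nested exponentials. Thus $\Ed n=\bigcup_mE_{m,n}$ is the field of transseries of \emph{logarithmic depth} at most $n$, and $\Ed0=\T_{\exp}$. We call a subset of $\T$ \emph{bounded} if it is contained in some $E_{m,n}$. Every differential subfield that is finitely generated over $\R$ is bounded.

Let $\Aut$ be the automorphism group of the differential field $\T$. Aschenbrenner, van den Dries, and van der Hoeven \cite{ADHaut} determined its subgroup $\SAut$ of \emph{strong} automorphisms, those that respect infinite sums. Let $D$ be the group of additive maps $\T\to\R$ that vanish at all $f\preceq1$. By their Theorem~A, for $\alpha\in D$ and $c\in\R$ the equations
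\begin{equation}\tag{$*$}\label{eq:pair}
\sigma(x)\ =\ x+c,\qquad \sigma(\ex^f)\ =\ \ex^{\alpha(f)+\sigma(f)}\quad(f\in\T)
\end{equation}
have exactly one solution $\sigma=\sigma_{\alpha,c}$ in $\SAut$, and these solutions exhaust $\SAut$. Their Theorem~B says that $\SAut$ has no torsion and no center. This leaves open whether $\T$ has other automorphisms, and what they can do. Our first main result shows that on bounded subfields they are subject to no constraint beyond the obvious ones.

\begin{theoremA}
Every isomorphism between bounded ordered differential subfields of $\T$ containing $\R$ extends to an automorphism of the differential field $\T$.
\end{theoremA}

\noindent
For example, if $f\in\R(\!(x^{-1})\!)$ is differentially transcendental over $\R(x)$, then some automorphism fixes $x$ and sends $f$ to $f+\ex^{-x}$. It cannot be strong. Theorem~A fails if only the domain is required to be bounded (Lemma~\ref{lem:unbounded}).

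The second main result replaces strong additivity in the classification of \cite{ADHaut} by a condition on logarithmic depth. Neither continuity nor surjectivity is assumed.

\begin{theoremB}
Every endomorphism of the differential field $\Ed n$ is the restriction of some $\sigma_{\alpha,c}$. An endomorphism $\sigma$ of the differential field $\T$ is a strong automorphism iff $\sigma(\Ed n)\subseteq\Ed n$ for infinitely many $n$.
\end{theoremB}

\noindent
In particular, all endomorphisms of $\T_{\exp}$ are strong automorphisms. The criterion is sharp: there are non-strong automorphisms $\sigma$ with $\sigma(\Ed n)\subseteq\Ed{n+1}$ for all even~$n$ (Lemma~\ref{lem:wild}). Let $\mathcal W$ be the group of automorphisms of $\T$ that fix $x$ and commute with $\exp$.

\begin{corC}
Each automorphism of $\T$ equals $w\circ\sigma_{\alpha,c}$ for a unique triple $(w,\alpha,c)\in\mathcal W\times D\times\R$, and $|\mathcal W|=2^{2^{\aleph_0}}$. The subgroup $\SAut$ is its own normalizer in $\Aut$, and $\Aut$ has trivial center and no torsion.
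\end{corC}

\noindent
Theorem~A also determines the orbits of $\Aut$ and the fixed fields of its stabilizers. Types and definability refer to $\T$ as a differential field.

\begin{corD}\mbox{}
\begin{enumerate}
\item[\rm(i)] Every elementary map between bounded subsets of $\T$ extends to an automorphism. Thus $\T$ is strongly $\aleph_0$-homogeneous. It is not $\aleph_1$-homogeneous.
\item[\rm(ii)] Tuples $a,b\in\T^n$ lie in the same orbit of $\Aut$ iff $R(a)$ and $R(b)$ have the same sign for all differential polynomials $R\in\R\{Y_1,\dots,Y_n\}$.
\item[\rm(iii)] For bounded $X\subseteq\T$, the definable closure of $X\cup\R$ is the fixed field of the group of automorphisms that fix $X$ pointwise.
\end{enumerate}
\end{corD}

\noindent
In \cite{ADHaut} several subfields of $\T$ are proved definably closed by exhibiting them as fixed fields. By (iii) this method applies to every bounded definably closed subfield containing $\R$, once all automorphisms are admitted. (Definable closure is studied further in \cite{ADHdc}.) In Proposition~\ref{prop:split} we also answer the question in \cite[Section~8]{ADHaut} whether a certain exact sequence splits: it does. Our construction of non-strong automorphisms uses Zorn's Lemma, and we do not obtain a parametrization of $\mathcal W$.

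The proof of Theorem~A treats one exponential level at a time. At each level the relevant valuation is monotone, so the methods of Scanlon \cite{Scanlon}, \cite[Chapter~7]{ADH}, and Hakobyan \cite{Hakobyan} extend partial isomorphisms inside a suitable Hahn field. That field contains series of unbounded logarithmic depth, and the difficulty is to remain in $\T$. We show that when the image of an element fails to lie in a certain bounded ring, a truncation of it can serve instead. Each extension step then costs one logarithm, which permits a back-and-forth construction.

\subsection*{Organization}
Section~\ref{sec:levels} sets up the filtration of $\T$ by levels. Section~\ref{sec:hahn} contains the truncation argument, and Section~\ref{sec:onelevel} applies it to a single level. Theorems~A and~B are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Corollaries~C and~D in Sections~\ref{sec:group} and~\ref{sec:types}. Section~\ref{sec:B} depends only on Section~\ref{sec:levels}.

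\subsection*{Notations and terminology}
We follow \cite{ADHaut}; in particular $m,n\in\N=\{0,1,\dots\}$ and $f^\dagger=f'/f$. For $f=\sum f_\fm\fm\ne0$ in a Hahn field $\kk[[\fM]]$ we have the dominant monomial $\fd(f)=\max\supp f$ and the leading coefficient $\lc(f)=f_{\fd(f)}$. The relations $\preceq,\prec,\asymp$ compare dominant monomials, with $0\prec f$ for $f\neq0$, and $f\sim g$ means $f-g\prec g$. We put $f_{\succ\fn}=\sum_{\fm\succ\fn}f_\fm\fm$, $f_\succ=f_{\succ1}$, and $S_\succ=\{f\in S:f=f_\succ\}$.

Embeddings, endomorphisms, and automorphisms are those of differential fields unless we say otherwise. Applying an embedding $\phi$ to the coefficients of a differential polynomial $R$ gives $R^\phi$. If $\R\subseteq F\subseteq\T$, then any embedding $F\to\T$ is the identity on the constant field $\R$. It preserves the ordering if $F$ is real closed, and it preserves $\preceq$ if it preserves the ordering. An automorphism of a subfield of $\T$ is \emph{bihealthy} if it and its inverse map bounded sets to bounded sets.

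\section{Levels}\label{sec:levels}

\noindent
After recalling what we need about $\T$, we describe its decomposition into levels (compare \cite{DMM,BF}) and lift automorphisms from one level to the next.

\subsection*{Facts about transseries}
We have $E_{m,n}=\R[[G_{m,n}]]$, with $G_{m,n}:=\{1\}$ for negative first index. Put $A_{m,n}=\{a\in E_{m,n}:\supp a\succ G_{m-1,n}\}$, and omit the index $n$ when it is $0$. Items (T1)--(T5) are standard; see \cite[Section~2]{ADHaut}, in particular Lemma~2.17 and the proof of Lemma~2.11 there. For (T6) see \cite[5.2, 5.13]{ADHaut}.
\begin{enumerate}
\item[(T1)] $E_{m,n}$ is real closed, $\exp E_{m,n}\subseteq E_{m+1,n}$, $G_{0,n}=\ell_n^\R$, and
$$G_{m+1,n}\ =\ G_{m,n}\exp(A_{m,n})\ =\ \ell_n^\R\exp\big((E_{m,n})_\succ\big).$$
Both products are direct, with convex first factor.
\item[(T2)] $G_{m,n+k}\cap\Ed n=G_{m-k,n}$ for $k\in\N$.
\item[(T3)] If $m\ge n$, then $E_{m,n}$ is a differential subfield of $\T$ containing $\ell_0^\R\cdots\ell_n^\R$, and $\partial E_{m,n}=\{f\in E_{m,n}:\ell_{n+1}'\notin\supp f\}$.
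\item[(T4)] For nonzero $f,g\not\asymp1$ in $\T$ we have $f\prec g\Leftrightarrow f'\prec g'$. If $f\preceq1$, then $f'\prec1$.
\item[(T5)] The shift $f\mapsto f{\uparrow}=f\circ\ex^x$ is an automorphism of the ordered exponential field $\T$ with $G_{m,n+1}{\uparrow}=G_{m,n}$ and $E_{m,n+1}{\uparrow}=E_{m,n}$. It and its inverse preserve boundedness. Its $n$th iterate transforms the derivation $\ell_0\cdots\ell_{n-1}\partial$ into $\partial$.
\item[(T6)] Each $\sigma_{\alpha,c}$ is bihealthy and maps each $\Ed n$ onto itself.
\end{enumerate}

\subsection*{The fields $\T_p$}
For $p\in\Z$ set
$$\fG_p\ :=\ \bigcup_nG_{n+p,n},\qquad \T_p\ :=\ \bigcup_nE_{n+p,n}.$$
By (T2) these unions are increasing and $\fG_p\cap\Ed n=G_{n+p,n}$. Together with (T1) this shows that $\fG_p$ is a convex subgroup of the group of transmonomials, and that
$$\T_p=\T\cap\R[[\fG_p]],\qquad \T_p\cap\Ed n=E_{n+p,n},\qquad \log\fG_{p+1}=(\T_p)_\succ.$$
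The fields $\T_p$ are real closed, with union $\T$. The convex hull $\cO_p$ of $\T_p$ in $\T$ is a valuation ring with maximal ideal $\fo_p=\{f\in\T:f\prec\fG_p\}$, and $\cO_p=\T_p\oplus\fo_p$. Let $\pi_p\colon\cO_p\to\T_p$ be the projection.

\emph{In the rest of this section $p\ge0$.} Then $\partial\T_p=\T_p$ by (T3).

\begin{lemma}\label{lem:levels}
We have $\partial\fo_p\subseteq\fo_p$, so $\pi_p$ is a morphism of differential rings. For $f\in\T^\times$ we have $f\in\cO_{p+1}^\times\Leftrightarrow f^\dagger\in\cO_p$.
\end{lemma}
\begin{proof}
Each element of $\T_p^\times$ is the derivative of some nonzero $b\not\asymp1$ in $\T_p$. So (T4) gives $g\in\fo_p\Rightarrow g'\in\fo_p$ and $g\notin\cO_p\Rightarrow g'\notin\cO_p$. Now put $a:=\log\fd(f)\in\T_\succ$. Then $f^\dagger-a'\prec1$, and
\[\fd(f)\in\fG_{p+1}\ \Leftrightarrow\ a\in\T_p\ \Leftrightarrow\ a\in\cO_p\ \Leftrightarrow\ a'\in\cO_p.\qedhere\]
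\end{proof}

\noindent
We have $\T_p=\A_p\oplus\B_p$, where
\begin{align*}
\A_p\ &:=\ \{a\in\T_p:\ \supp a\succ\fG_{p-1}\}\ =\ \textstyle\bigcup_nA_{n+p,n},\\
\B_p\ &:=\ \T_p\cap\cO_{p-1}\ =\ \{b\in\T_p:\ \ex^b\in\T_p\}.
\end{align*}
Equip the Hahn field $H_p:=\T_p[[\exp\A_p]]$ with the derivation $\sum f_a\ex^a\mapsto\sum(f_a'+a'f_a)\ex^a$. Then
$$\T_{p+1}\ =\ \bigcup_nE_{n+p,n}[[\exp A_{n+p,n}]]$$
is a differential subfield of $H_p$. The valuation of $H_p$ as a Hahn field over $\T_p$ induces on $\T_{p+1}$ the valuation ring $\cO_p\cap\T_{p+1}$.

\subsection*{Lifting automorphisms}
The next lemma is a differential version of the usual lifting of automorphisms to Hahn fields, for which see \cite{KS}.

\begin{lemma}\label{lem:lift}
Let $\tau$ be a bihealthy automorphism of $\T_p$ and let $\chi\colon\A_p\to\R$ be additive. Then
$$\tau_\chi\Big(\sum_af_a\ex^a\Big)\ :=\ \sum_a\tau(f_a)\,\ex^{\chi(a)+\tau(a)}$$
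defines a bihealthy automorphism of $\T_{p+1}$ extending $\tau$. If $\tau(E_{n+p,n})\subseteq\Ed N$, then $\tau_\chi(E_{n+p+1,n})\subseteq\Ed N$.
\end{lemma}
\begin{proof}
The convex subgroup $\B_p$ of $\T_p$ consists of the $b\in\T_p$ with $b'\in(\T_p^\times)^\dagger$, so $\tau(\B_p)=\B_p$. For $a\in\A_p$ write $\tau(a)=\bar a+b_a$ with $\bar a\in\A_p$, $b_a\in\B_p$. Then $a\mapsto\bar a$ is an automorphism of the ordered group $\A_p\cong\T_p/\B_p$, and our formula maps $\T_p\ex^a$ bijectively onto $\T_p\ex^{\bar a}$. Hence it defines a field automorphism $\tau_\chi$ of $H_p$, which commutes with the derivation term by term.

Suppose $\tau(E_{n+p,n})\subseteq\Ed N$. For $a\in A_{n+p,n}$ we then have $\bar a\in A_{N+p,N}$ and $\ex^{b_a}\in\T_p\cap\Ed N=E_{N+p,N}$. Thus $\tau_\chi(E_{n+p+1,n})\subseteq E_{N+p+1,N}$. For $a\in\A_p$ the positive transseries $\tau_\chi^{-1}(\ex^a)$ has logarithmic derivative $\tau^{-1}(a)'$. So $\tau_\chi^{-1}=(\tau^{-1})_{\chi^*}$ for some additive $\chi^*\colon\A_p\to\R$, and the same bound applies to the inverse.
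\end{proof}

\noindent
Iterating with $\chi=0$ gives:

\begin{cor}\label{cor:lift}
Each bihealthy automorphism $\tau$ of $\T_p$ extends to a bihealthy automorphism $\sigma$ of $\T$ such that $\sigma(\T_q)=\T_q$ for all $q\ge p$, and $\sigma(\Ed n)\subseteq\Ed N$ whenever $\tau(E_{n+p,n})\subseteq\Ed N$.
\end{cor}

\section{Monotone Hahn Fields}\label{sec:hahn}

\noindent
In this section $\kk$ is a differential field of characteristic zero that is \emph{linearly surjective}: $A(\kk)=\kk$ for all nonzero $A\in\kk[\partial]$. We fix an ordered abelian group $\fM$ and a group morphism $\eta\colon\fM\to(\kk,+)$, and equip $H:=\kk[[\fM]]$ with the derivation
$$\Big(\sum f_\fm\fm\Big)'\ =\ \sum\big(f_\fm'+\eta(\fm)f_\fm\big)\fm.$$
The symbols $\preceq$, $\sim$, $\fd$, $\lc$ refer to $H$ as a Hahn field over $\kk$, with valuation ring $\cO$. Note that $H$ is \emph{monotone}: $f'\preceq f$ for all $f$. We use two results from \cite{ADH}.
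\begin{enumerate}
\item[(M1)] $H$ is differential-henselian: if $R\in\cO\{Y\}$, $R(0)\prec1$, and the homogeneous part of degree $1$ of $R$ has a coefficient $\asymp1$, then $R$ has a zero $y\prec1$ in $H$ \cite[Theorem~7.0.1]{ADH}.
\item[(M2)] If $L$ is a monotone valued differential field with linearly surjective differential residue field, then any two spherically complete immediate extensions of $L$ with small derivation are isomorphic over $L$ \cite[Theorem~7.4.3]{ADH}.
\end{enumerate}
An embedding $\phi\colon L\to H$ of a differential subfield $L$ of $H$ is called \emph{tangent} if $\phi(f)\sim f$ for all $f\in L^\times$.

\subsection*{Extending tangent embeddings}
The following proof has the same pattern as the equivalence theorems in \cite{Scanlon,Hakobyan}.

\begin{prop}\label{prop:hahn}
Every tangent embedding $\phi\colon L\to H$ extends to a tangent automorphism of $H$.
\end{prop}
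\begin{proof}
By Zorn we may assume that $\phi$ has no proper tangent extension. Let $\kk_L\subseteq\kk$ be the residue field of $L$.

Suppose $a\in\kk\setminus\kk_L$. Write a nonzero $R\in L\{Y\}$ as $bR_0$, where $b$ is a $\preceq$-largest coefficient of $R$. Then $R_0$ and $R_0^\phi$ have the same nonzero reduction $\overline R_0\in\kk_L\{Y\}$. So for $y,z\in\cO$ with residue $a$,
\begin{equation}\label{eq:residue}
\overline R_0(a)\ne0\quad\Longrightarrow\quad R(y)\ \sim\ b\,\overline R_0(a)\ \sim\ R^\phi(z).
\end{equation}
If $a$ is differentially transcendental over $\kk_L$, then $a\mapsto a$ therefore gives a proper tangent extension of $\phi$. Otherwise take a nonzero $\overline S\in\kk_L\{Y\}$ vanishing at $a$, of least order $r$ and then of least degree $d$ in $Y^{(r)}$. Lift it to $S\in(L\cap\cO)\{Y\}$ with the same monomials. Call $R$ \emph{reduced} if it has order $\le r$ and degree $<d$ in $Y^{(r)}$. Then \eqref{eq:residue} applies to all nonzero reduced $R$, including the initial and the separant of $S$. As the separant of $\overline S$ does not vanish at $a$, (M1) yields $y,z$ with residue $a$ and $S(y)=S^\phi(z)=0$. By Ritt division, any $R\in L\{Y\}$, after multiplication by powers of the initial and the separant, is congruent to a reduced polynomial modulo the differential ideal generated by $S$. Hence $R(y)=R^\phi(z)=0$ or $R(y)\sim R^\phi(z)$, so $y\mapsto z$ gives a proper tangent extension. We conclude that $\kk_L=\kk$.

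Next suppose $\fm\in\fM\setminus\fd(L^\times)$, and let $d\le\infty$ be its order modulo $\fd(L^\times)$. If $d$ is finite, take $b\in L$ with $b\sim\fm^d$, using $\kk_L=\kk$, and then $y,z\sim\fm$ with $y^d=b$, $z^d=\phi(b)$. If $d=\infty$, take $b\in L\cap\cO$ with residue $\eta(\fm)$. Applying (M1) to $Y'-(b-\eta(\fm))(1+Y)$ gives $y\sim\fm$ with $y^\dagger=b$, and likewise we get $z\sim\fm$ with $z^\dagger=\phi(b)$. In both cases the nonzero terms of a finite sum $\sum_{0\le i<d}b_iy^i$ with $b_i\in L$ have distinct dominant monomials. So $\sum b_iy^i\sim\sum\phi(b_i)z^i$ unless all $b_i$ vanish, and $y\mapsto z$ gives a proper tangent extension to the differential field $L(y)$. Therefore $\fd(L^\times)=\fM$.

Now $H$ is an immediate extension of both $L$ and $\phi(L)$, so by (M2) $\phi$ extends to an automorphism $\psi$ of the valued differential field $H$. Given $f\in H^\times$, take $g\in L$ with $f\sim g$. Then $\psi(f)\sim\phi(g)\sim g\sim f$.
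\end{proof}

\subsection*{Controlling the coefficients}
Let $\kk_0\subseteq Q\subseteq\kk$, where $\kk_0$ is a differential subfield containing $\eta(\fM)$ and $Q$ is a differential subring. We assume that
\begin{equation}\label{eq:closed}
0\ne A\in\kk_0[\partial],\quad w\in\kk,\quad A(w)\in Q\qquad\Longrightarrow\qquad w\in Q.
\end{equation}
We do not assume that $\kk_0$ is linearly surjective or that $Q$ is a field. Then $K:=\kk_0[[\fM]]$ is a differential subfield of $H$, and $P:=Q[[\fM]]$ is a differential subring. By the geometric series, every nonzero $f\in P$ with $\lc(f)\in\kk_0$ is a unit of $P$.

The next lemma is the key step. Its use of Taylor expansion at a polynomial of least degree goes back to Kaplansky \cite{Kaplansky}.

\begin{lemma}\label{lem:truncate}
Let $M\subseteq P$ be a differential subfield and let $z\in H\setminus P$ be such that $\lc(f)\in\kk_0$ for all nonzero $f\in M\langle z\rangle$. Let $\fn$ be the largest monomial with $z_\fn\notin Q$, and set $u:=z_{\succ\fn}\in P$. Then $R(z)\ne0$ and $R(u)\sim R(z)$ for all nonzero $R\in M\{Y\}$.
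\end{lemma}
\begin{proof}
Put $h:=u-z$ and $R_j:=\partial R/\partial Y^{(j)}$. Then $h^{(j)}\preceq\fn$, and the coefficient of $\fn$ in $h^{(j)}$ is $-(\partial+\eta(\fn))^j(z_\fn)$. We have the Taylor expansion
\begin{equation}\label{eq:taylor}
R(u)\ =\ R(z)+\sum_jR_j(z)h^{(j)}+\sum_{s\ge2}\frac1{s!}\sum_{j_1,\dots,j_s}R_{j_1\cdots j_s}(z)h^{(j_1)}\cdots h^{(j_s)}.
\end{equation}
We claim that for all nonzero $R\in M\{Y\}$,
\begin{equation}\label{eq:claim}
R(z)\ne0\quad\text{and}\quad \fn R_j(z)\prec R(z)\ \text{ for all }j.
\end{equation}
Applying this repeatedly shows that all terms after the first on the right of \eqref{eq:taylor} are $\prec R(z)$, which gives the lemma.

Let $R$ be a counterexample to \eqref{eq:claim} of least total degree. Then $R\notin M$, so some $R_j$ is nonzero, and for such $j$ we have $R_j(z)\neq0$ by minimality. Let $\fv$ be the largest dominant monomial of a nonzero $\fn R_j(z)$. As $R$ is a counterexample, $R(z)\preceq\fv$. Minimality also shows that the terms with $s\ge2$ in \eqref{eq:taylor} are $\prec\fv$. Comparing coefficients of $\fv$ gives
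$$R(u)_\fv\ =\ R(z)_\fv-A(z_\fn),\qquad A\ :=\ \sum_ja_j\big(\partial+\eta(\fn)\big)^j,\quad a_j:=R_j(z)_{\fv/\fn}.$$
Each of the $a_j$, and also $R(z)_\fv$, is zero or the leading coefficient of an element of $M\langle z\rangle$, and so lies in $\kk_0$. Some $a_j$ is nonzero, so $0\ne A\in\kk_0[\partial]$. Since $R(u)\in P$, we get $A(z_\fn)\in Q$. Then $z_\fn\in Q$ by \eqref{eq:closed}, a contradiction.
\end{proof}

\begin{prop}\label{prop:control}
Let $L$ be a differential subfield of $K$. Every tangent embedding of $L$ with image in $P$ extends to a tangent embedding of $K$ with image in $P$.
\end{prop}
\begin{proof}
Let $\phi$ be such an embedding and $y\in K$. By Zorn it suffices to extend $\phi$ to $L\langle y\rangle$. Take a tangent automorphism $\psi$ of $H$ extending $\phi$, and put $M:=\phi(L)$, $z:=\psi(y)$. The nonzero elements of $M\langle z\rangle=\psi(L\langle y\rangle)$ have leading coefficients in $\kk_0$. If $z\in P$, set $u:=z$; otherwise take $u$ from Lemma~\ref{lem:truncate}. In both cases $R(y)\mapsto R^\phi(u)$ is a well-defined morphism $L\{y\}\to P$ of differential rings that sends each $f\ne0$ to an element $\sim f$. These images are units of $P$, so the morphism extends to the fraction field $L\langle y\rangle$, with image in $P$.
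\end{proof}

\section{Automorphisms at a Single Level}\label{sec:onelevel}

\noindent
We now find suitable $\kk$ and $Q$ inside $\T$. The underlying principle is that solving a linear differential equation requires only polynomials in one more logarithm; for grid-based transseries see \cite[Chapter~7]{vdH}.

\subsection*{Adjoining one logarithm}
Fix $m\ge n$ and put
$$\ell:=\ell_{n+1},\qquad G:=G_{m,n},\qquad \fL:=\bigcup_{j\ge1}\ell_{n+1}^\R\cdots\ell_{n+j}^\R,\qquad \Lambda:=\T\cap\R[[\fL]].$$
Since $\fL\subseteq\fG_{-n-1}$ and $G\cap\fG_{-n-1}=\{1\}$, the product $\fL G$ is direct with $\fL$ convex. Set
$$\kk_0\ :=\ E_{m,n},\qquad Q\ :=\ \R[\ell][[G]],\qquad \kk\ :=\ \T\cap\R[[\fL G]].$$
We view the elements of $\kk$ as series with monomials in $G$ and coefficients in $\Lambda$. The elements of $Q$ have as coefficients polynomials in $\ell$, of possibly unbounded degree. Thus $Q$ is a differential subring of $\kk$, and $Q\subseteq E_{m+1,n+1}$.

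\begin{lemma}\label{lem:onelog}
The field $\kk$ is linearly surjective, and \eqref{eq:closed} holds.
\end{lemma}
\begin{proof}
The differential subfield $\kk$ of $\T$ contains $\R$ and all $\ell_j$, and is closed under truncations and under sums of families summable in $\T$. Such a field is newtonian by \cite[Corollary~2.15]{ADHaut}, and hence linearly surjective by \cite[Corollary~14.2.2]{ADH}.

For \eqref{eq:closed} we use the derivation $\theta:=\ell_0\cdots\ell_n\partial$. We have $\kk_0[\theta]=\kk_0[\partial]$, $\theta\ell=1$, and $\theta\ell_n=\ell_n$. From $\theta\ell_{n+j}/\ell_{n+j}=1/(\ell_{n+1}\cdots\ell_{n+j})$ we obtain $\theta\Lambda\subseteq\Lambda$ and $\theta f\prec f$ for $f\in\Lambda^\times$. Let
$$I\ :=\ \{f\in\kk:\ f\prec\ell_n^{-r}\text{ for some real }r>0\}.$$
This is the set of series in $\kk$ all of whose $G$-monomials are $\prec1$. It is an ideal of the ring $\Lambda\oplus I$, and $\theta I\subseteq I$ by (T4).

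Suppose $0\ne A\in\kk_0[\theta]$, $w\in\kk\setminus Q$, and $A(w)\in Q$. Let $\fm\in G$ be largest such that its coefficient in $w$ is not in $\R[\ell]$. Subtracting an element of $Q$, we arrange that no larger $G$-monomial occurs in $w$. Replace $w$ by $w/\fm$ and $A$ by $bA\fm$, with $b\in G$ chosen so that the largest coefficient of this operator is $\asymp1$. Then $w\in w_1+I$ with $w_1\in\Lambda\setminus\R[\ell]$, and $A$ is congruent modulo $I$ to a nonzero $B\in\R[\theta]$. Hence $A(w)\in B(w_1)+I$, so $B(w_1)\in\R[\ell]$, and $\theta^iB(w_1)=0$ for some $i$. Write $\theta^iB=B_1\theta^j$ where $B_1\in\R[\theta]$ has nonzero constant term. Since $\theta f\prec f$ on $\Lambda^\times$, the operator $B_1$ is injective on $\Lambda$. Thus $\theta^jw_1=0$, so $w_1\in\R[\ell]$, a contradiction.
\end{proof}

\subsection*{Back and forth}
Fix $p\ge0$ and put $K_n:=E_{n+p+1,n}$, so $\T_{p+1}=\bigcup_nK_n$. Call an embedding $\phi\colon L\to\T_{p+1}$ of a differential subfield $L$ of $\T_{p+1}$ \emph{$p$-tangent} if $\phi(f)/f\in1+\fo_p$ for all $f\in L^\times$.

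\begin{prop}\label{prop:onelevel}
Let $\phi\colon L\to K_n$ be $p$-tangent, where $L\subseteq K_n$. Then $\phi$ extends to a bihealthy automorphism $\tau$ of $\T_{p+1}$ with $\tau(K_j)\subseteq K_{j+1}$ for $j=n,n+2,n+4,\dots$.
\end{prop}
\begin{proof}
Take $\kk_0$, $Q$, $\kk$ as above with $m=n+p$, and let $\fM:=\exp A_{m,n}$ and $\eta(\ex^a):=a'$. As $\kk\subseteq\T_p$, the field $\kk[[\fM]]$ is a valued differential subfield of $H_p$. Moreover $\kk_0[[\fM]]=K_n$ and $Q[[\fM]]\subseteq K_{n+1}$. By Lemma~\ref{lem:onelog} and Proposition~\ref{prop:control}, $\phi$ extends to a $p$-tangent embedding $\phi_n\colon K_n\to K_{n+1}$.

Now $\phi_n^{-1}$ is $p$-tangent, with domain and image in $K_{n+1}$, so we can repeat this step with $n+1$ in place of $n$. In this way we get $p$-tangent embeddings $\phi_j\colon K_j\to K_{j+1}$ for $j\ge n$ such that $\phi_{j+1}$ extends $\phi_j^{-1}$. Then $\phi_{j+2}$ extends $\phi_j$, and $\tau:=\bigcup_i\phi_{n+2i}$ has inverse $\bigcup_i\phi_{n+2i+1}$.
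\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\noindent
In this section $F\supseteq\R$ is a bounded differential subfield of $\T$, and $\phi\colon F\to\T$ is an order-preserving embedding with bounded image. We show that $\phi$ extends to a bihealthy automorphism of $\T$.

\subsection*{Passing to the next level}
For $p\ge0$, say that $\phi$ is \emph{trivial at level $p$} if $\phi(f)-f\in\fo_p$ for all $f\in F\cap\cO_p$.

\begin{lemma}\label{lem:step}
Suppose $\phi$ is trivial at level $p$. Then $\T$ has a bihealthy automorphism $\sigma$ such that $\sigma^{-1}\phi$ is trivial at level $p+1$ and $\sigma(\T_q)=\T_q$ for all $q\ge p+1$.
\end{lemma}
\begin{proof}
Let $f\in F^\times$. The hypothesis, applied to $f$ or to $1/f$, gives $f\in\cO_p\Leftrightarrow\phi(f)\in\cO_p$. Using this for $f^\dagger$, Lemma~\ref{lem:levels} gives $f\in\cO_{p+1}^\times\Leftrightarrow\phi(f)\in\cO_{p+1}^\times$. So $\phi$ also respects the valuation ring $\cO_{p+1}=\cO_p\cup\cO_{p+1}^\times$. With $\pi:=\pi_{p+1}$ we therefore have an order-preserving embedding
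$$\bar\phi\ \colon\ L:=\pi(F\cap\cO_{p+1})\to\T_{p+1},\qquad \bar\phi(\pi f)\ =\ \pi\phi(f).$$
It is trivial at level $p$, since $\fo_{p+1}\subseteq\fo_p$. Its domain and image are bounded, since each $E_{m,n}$ is closed under subseries.

For $f\in L^\times$ put $h:=\bar\phi(f)/f>0$. As $f^\dagger\in\cO_p$, we have $h^\dagger=\bar\phi(f^\dagger)-f^\dagger\in\fo_p$. Write $h=h_0(1+\varepsilon)$ with $h_0\in\T_p^\times\exp\A_p$ and $\varepsilon\in\fo_p$. Then $h_0^\dagger\in\T_p\cap\fo_p=\{0\}$, so $\kappa(f):=h_0$ is a positive real number. The map $\kappa$ is multiplicative and equals $1$ on $L\cap\cO_p^\times$. Hence $\log\kappa(f)$ is an additive function of the unique $a(f)\in\A_p$ with $f\in\cO_p^\times\ex^{a(f)}$. Since $\R$ is divisible, this function extends to an additive map $\chi\colon\A_p\to\R$.

Let $\delta:=\id_\chi$ be the automorphism of $\T_{p+1}$ from Lemma~\ref{lem:lift}. Then $\delta^{-1}\bar\phi$ is $p$-tangent, so it extends to a bihealthy automorphism $\tau$ of $\T_{p+1}$ by Proposition~\ref{prop:onelevel}. Extend $\delta\tau$ to $\sigma$ by Corollary~\ref{cor:lift}. Then $\sigma$ extends $\bar\phi$. It preserves $\T_{p+1}$, hence also $\cO_{p+1}$ and $\fo_{p+1}$, and so commutes with $\pi$. For $f\in F\cap\cO_{p+1}$ we get $\pi\sigma^{-1}\phi(f)=\sigma^{-1}\bar\phi(\pi f)=\pi f$.
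\end{proof}

\subsection*{Fixing the logarithms}
Recall that the $H$-field $F$ is \emph{grounded} if $\{f^\dagger:f\in F^\times,\ f\not\asymp1\}$ has a $\preceq$-least element. A grounded $H$-field has a unique Liouville closure up to isomorphism over it \cite{AD}; see also \cite[Section~10.6]{ADH}.

\begin{lemma}\label{lem:logs}
There is a strong automorphism $\sigma$ such that $\sigma^{-1}\phi$ extends to an order-preserving embedding $F(\ell_0,\ell_1,\dots)\to\T$ that fixes every $\ell_j$.
\end{lemma}
\begin{proof}
We may assume $F\ne\R$. Suppose $F$ is not grounded. By \cite[9.2.16]{ADH} there is then for each $f\succ1$ in $F$ a nonzero $g\not\asymp1$ in $F$ with $g'\asymp f^\dagger$, so $g\asymp\log|f|\succ1$. If $\fd(f)\in\fG_{p+1}$, then $\fd(g)\in\fG_p$. Iterating gives $\fd(F^\times)\cap\fG_p\ne\{1\}$ for all $p\in\Z$. This contradicts boundedness, since $G_{m,n}\cap\fG_{-n-1}=\{1\}$.

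So $F$ is grounded, and $\phi$ extends to an isomorphism between the Liouville closures of $F$ and $\phi(F)$ in $\T$. These contain all $\ell_j$. Differentiating shows that $c:=\phi(x)-x$ and $a_{j+1}:=\log\phi(\ell_j)-\phi(\ell_{j+1})$ are real. Choose $\alpha\in D$ with $\alpha(\ell_j)=a_j$ for $j\ge1$. By \eqref{eq:pair} and induction, $\sigma_{\alpha,c}(\ell_j)=\phi(\ell_j)$ for all $j$.
\end{proof}

\subsection*{Completing the proof}
By Lemma~\ref{lem:logs} and (T6) we may assume that $F,\phi(F)\subseteq E_{m,n}$ with $m\ge n$, and that $\ell_0,\dots,\ell_n$ lie in $F$ and are fixed by $\phi$. Conjugate $\phi$ by ${\uparrow^{n+1}}$. By (T5) this gives an order-preserving embedding $\phi^*$ of the differential field $F{\uparrow^{n+1}}$, with domain and image in $E_m{\uparrow}$. Suppose $\phi^*$ extends to a bihealthy automorphism of $\T$. Conjugating back gives a bihealthy field automorphism that extends $\phi$ and commutes with $\ell_0\cdots\ell_n\partial$. It fixes $\ell_0\cdots\ell_n$, and so commutes with~$\partial$.

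We may thus assume $F,\phi(F)\subseteq E_m{\uparrow}\subseteq\T_{m+1}$. Since $G_m{\uparrow}\cap\fG_0=(G_m\cap\fG_{-1}){\uparrow}=\{1\}$, an element of $E_m{\uparrow}$ lies in $\cO_0$ iff it is $\preceq1$, and in $\fo_0$ iff it is $\prec1$. As $\phi$ fixes $\R$ and preserves $\prec$, it is trivial at level $0$. Applying Lemma~\ref{lem:step} for $p=0,\dots,m$ gives a bihealthy automorphism $\sigma$ preserving $\T_{m+1}$ such that $\sigma^{-1}\phi$ is trivial at level $m+1$. For $f\in F$ this means
$$\sigma^{-1}\phi(f)-f\ \in\ \T_{m+1}\cap\fo_{m+1}\ =\ \{0\}.$$
So $\sigma$ extends $\phi$, and Theorem~A is proved. \qed

\section{Proof of Theorem B}\label{sec:B}

\noindent
In $\T$ every element has an integral, but in $E_m$ the coefficient of $x^{-1}$ is an obstruction to integration. Automorphisms of $E_m$ must respect this obstruction, and this forces them to respect infinite sums.

\subsection*{A rigidity property of $\T_{\exp}$}

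\begin{prop}\label{prop:rigid}
Let $w$ be an endomorphism of $E=\T_{\exp}$ that commutes with $\exp$ and fixes $x^r$ for all $r\in\R$. Then $w=\id$.
\end{prop}
\begin{proof}
The $m$-fold exponentials of $x,x^2,x^3,\dots$ are cofinal in $E_m$ and are fixed by $w$. So $w$ respects the convex hull $E\cap\cO_m$ of $E_m$ in $E$, and $w_m:=\pi_m\circ w|_{E_m}$ is an endomorphism of $E_m$. For $f\in E$ we have $w(f)=w_m(f)$ for large $m$. Hence it suffices to prove $w_m=\id$, which we do by induction on $m$.

Let $\fm=x^r\ex^a\in G_m$ with $a\in(E_{m-1})_\succ$; here $a=0$ if $m=0$. The inductive hypothesis gives $w(a)-a\prec1$, so $w(\fm)\sim\fm$. Hence $w_m(f)\sim f$ for all $f\in E_m^\times$. Thus $E_m$ is an immediate extension of its spherically complete subfield $w_m(E_m)$, and so $w_m$ is bijective.

Let $\rho(f)$ be the coefficient of $x^{-1}$ in $f\in E_m$. By (T3) it is the unique real number with $f-\rho(f)x^{-1}\in\partial E_m$, so $\rho\circ w_m=\rho$. Given $\fn\in G_m$, put $g:=w_m^{-1}(1/x\fn)$. Then $w_m(f)_\fn=\rho\big(w_m(fg)\big)=\rho(fg)$ for all $f\in E_m$, and therefore
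$$w_m(f)_\fn\ =\ \rho(fg)\ =\ \sum_\fm f_\fm\,\rho(\fm g)\ =\ \sum_\fm f_\fm\,w_m(\fm)_\fn,$$
with only finitely many nonzero terms. So $w_m$ fixes $f$ if it fixes each monomial of $f$. In particular $w_m$ is the identity on $E_0$. Suppose it is the identity on $E_j$, where $j<m$. For $a\in(E_j)_\succ$ we have $w(a)-a\in\fo_m$, so $w(\ex^a)=\ex^a\ex^{w(a)-a}\in\ex^a+\fo_m$. Thus $w_m$ is the identity on $G_{j+1}$, and hence on $E_{j+1}$. It follows that $w_m=\id$.
\end{proof}

\subsection*{Removing the strong part}

\begin{lemma}\label{lem:pair}
Let $K$ be $\T$ or $\Ed n$, and let $\sigma$ be an endomorphism of $K$. Then $c:=\sigma(x)-x$ is real, and $\alpha_\sigma(f):=\log\sigma(\ex^f)-\sigma(f)$ defines an additive map $K\to\R$ that vanishes at all $f\preceq1$. If $\alpha\in D$ extends $\alpha_\sigma$, then the endomorphism $w:=\sigma\circ\sigma_{\alpha,c}^{-1}|_K$ of $K$ fixes $x$ and commutes with $\exp$.
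\end{lemma}
\begin{proof}
As in \cite[Lemma~2.12]{ADHaut}, $c$ and $\alpha_\sigma(f)$ have derivative $0$, and additivity is clear. If $f-r\prec1$ with $r\in\R$, then $\sigma(\ex^f)\sim\ex^r\sim\ex^{\sigma(f)}$, so $\alpha_\sigma(f)=0$. Clearly $w(x)=x$. For $f\in K$ and $g=\sigma_{\alpha,c}(f)$ we have $\ex^g=\ex^{-\alpha(f)}\sigma_{\alpha,c}(\ex^f)$, so $w(\ex^g)=\ex^{-\alpha(f)}\sigma(\ex^f)=\ex^{\sigma(f)}=\ex^{w(g)}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\sigma$ be an endomorphism of $\Ed n$. For $r\in\R$, the transseries $\sigma(\ell_n^r)$ and $\sigma(\ell_n)^r$ have the same logarithmic derivative. Since $\R\ell_{n+1}$ meets $\Ed n+\{f:f\preceq1\}$ only in $0$, we can extend $\alpha_\sigma$ to $\alpha\in D$ with
$$\alpha(r\ell_{n+1})\ =\ \log\big(\sigma(\ell_n^r)/\sigma(\ell_n)^r\big)\qquad(r\in\R).$$
Take $c$ and $w$ as in Lemma~\ref{lem:pair}. Induction gives $\sigma_{\alpha,c}(\ell_j)=\sigma(\ell_j)\sim\ell_j$ for $j\le n$. As $\alpha(\ell_{n+1})=0$, we obtain
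$$\sigma_{\alpha,c}(\ell_n^r)\ =\ \ex^{\alpha(r\ell_{n+1})}\sigma(\ell_n)^r\ =\ \sigma(\ell_n^r).$$
So $w$ fixes an element $\asymp\ell_n^r$, whence $w(\ell_n^r)\sim\ell_n^r$. Also $w$ fixes $\ell_0,\dots,\ell_n$, so $w(\ell_n^r)/\ell_n^r$ is constant, and thus $w(\ell_n^r)=\ell_n^r$. By (T5), the conjugate of $w$ by ${\uparrow^n}$ satisfies the hypotheses of Proposition~\ref{prop:rigid}. Hence $w=\id$, that is, $\sigma_{\alpha,c}$ extends $\sigma$.

Now let $\sigma$ be an endomorphism of $\T$ with $\sigma(\Ed n)\subseteq\Ed n$ for infinitely many $n$. On each such $\Ed n$ it agrees with a strong automorphism. So $\sigma$ is surjective by (T6), and it is strongly additive because every summable family lies in one of these fields. The converse is part of (T6).
\end{proof}

\section{The Group $\Aut$}\label{sec:group}

\noindent
We first construct many non-strong automorphisms and prove Corollary~C. Then we settle the splitting question from \cite{ADHaut}.

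\subsection*{Perturbing Laurent series}
The field $\Q(\!(x^{-1})\!)$ has cardinality $2^{\aleph_0}$. So it contains a family $(f_i)_{i\in J}$ that is differentially algebraically independent over $\Q(x)$, with $\N\subseteq J$ and $|J|=2^{\aleph_0}$. The family stays independent over $\R(x)$, since $\Q(\!(x^{-1})\!)$ and $\R$ are linearly disjoint over $\Q$. Put
$$F_*\ :=\ \R(x,\ex^x)\langle f_i:i\in J\rangle\ \subseteq\ E_1.$$
Let $\varepsilon=(\varepsilon_i)$ be a family in $\fo_0$. Consider $R=\sum_{k\le d}R_k\ex^{kx}$, where the $R_k$ are differential polynomials over $\R(x)$ in indeterminates $Y_i$ and $R_d\ne0$. Then $R_d(f)\in\T_0^\times$, and by Lemma~\ref{lem:levels} both $R(f)$ and $R(f+\varepsilon)$ lie in $R_d(f)\ex^{dx}(1+\fo_0)$. So we have an order-preserving embedding
$$\phi_\varepsilon\colon F_*\to\T\ \text{ over }\R(x,\ex^x),\qquad \phi_\varepsilon(f_i)\ =\ f_i+\varepsilon_i,$$
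with $\phi_\varepsilon(g)/g\in1+\fo_0$ for all $g\ne0$.

\begin{lemma}\label{lem:wild}
If all $\varepsilon_i\in\{0,\ex^{-x}\}$, then $\phi_\varepsilon$ extends to an automorphism $\sigma_\varepsilon$ of $\T$ with $\sigma_\varepsilon(\Ed n)\subseteq\Ed{n+1}$ for all even $n$. If $\varepsilon\ne0$, then $\sigma_\varepsilon$ is not strong.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:onelevel} with $p=n=0$, and then Corollary~\ref{cor:lift}. A strong automorphism fixing $x$ is the identity on $\R(\!(x^{-1})\!)$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
The factorization exists by Lemma~\ref{lem:pair}. It is unique because $w\circ\sigma_{\alpha,c}$ satisfies \eqref{eq:pair} for $w\in\mathcal W$, and so determines $\alpha$ and $c$. The strong factor of $\sigma_\varepsilon$ fixes $x$, hence all $f_i$, so the factor in $\mathcal W$ sends $f_i$ to $f_i+\varepsilon_i$. This gives $2^{2^{\aleph_0}}$ elements of $\mathcal W$, and there are no more since $|\T|=2^{\aleph_0}$.

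For the normalizer it suffices to consider $w\in\mathcal W$ normalizing $\SAut$. By \cite[Corollary~8.10]{ADHaut}, $\Ed n$ is the fixed field of a group $\mathcal D_n$ of strong automorphisms. Then $w(\Ed n)$ is the fixed field of $w\mathcal D_nw^{-1}\subseteq\SAut$, so it is closed under sums of summable families. It also contains $\R$ and $\ell_n^\R$ and is closed under $\exp$. By (T1) and induction on $m$ it contains every $E_{m,n}$. Hence $w^{-1}(\Ed n)\subseteq\Ed n$ for all $n$, and $w$ is strong by Theorem~B.

Thus the center of $\Aut$ is contained in that of $\SAut$, which is trivial by \cite[Theorem~B]{ADHaut}. Finally, automorphisms of $\T$ are increasing, and an increasing bijection of finite order is the identity.
\end{proof}

\subsection*{A splitting}
For a subfield $C$ of $\R$, let $\mathcal G^C$ be the group of strong automorphisms $\sigma$ with $\sigma(f^r)=\sigma(f)^r$ for all $f>0$ and $r\in C$. Let $\mathcal L_\infty$ be the normal subgroup of $\SAut$ fixing all $\ell_n$. In \cite[Section~8]{ADHaut} it is asked whether $\mathcal G^C$ splits over $\mathcal L_\infty\cap\mathcal G^C$. The answer is yes, with a complement independent of $C$.

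\begin{prop}\label{prop:split}
Let $\mathcal A:=\{\sigma\in\SAut:\lc\circ\,\sigma=\lc\}$. Then $\mathcal G^C=(\mathcal L_\infty\cap\mathcal G^C)\rtimes\mathcal A$.
\end{prop}
\begin{proof}
For $\sigma\in\mathcal A$ the constant $\sigma(f^r)/\sigma(f)^r$ has leading coefficient $1$, so $\mathcal A\subseteq\mathcal G^C$. By \cite[Corollary~5.14]{ADHaut}, $\mathcal L_\infty$ consists of the $\sigma_{\beta,0}$ with $\beta(\ell_n)=0$ for all $n\ge1$, and these preserve $\T_\succ$. For such $\beta$ and $a\in\T_\succ$ we thus have $\lc\sigma_{\beta,0}(\ex^a)=\ex^{\beta(a)}$. In particular $\mathcal A\cap\mathcal L_\infty=\{1\}$.

Given $\sigma\in\mathcal G^C$, define $\beta\in D$ by $\beta(f):=\log\lc\sigma(\ex^{f_\succ})$. From $\sigma(\ell_n)\sim\ell_n$ we get $\beta(\ell_{n+1})=0$, so $\sigma_{\beta,0}\in\mathcal L_\infty$. The multiplicative maps $\lc\circ\,\sigma$ and $\lc\circ\,\sigma_{\beta,0}$ agree on transmonomials and on elements $\asymp1$, hence on $\T^\times$. So $\sigma\sigma_{\beta,0}^{-1}\in\mathcal A$, and then also $\sigma_{\beta,0}\in\mathcal G^C$.
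\end{proof}

\section{Types and Definable Closure}\label{sec:types}

\noindent
We deduce Corollary~D from Theorem~A and three lemmas. The first two are routine consequences of the model theory in \cite[Chapter~16]{ADH}, and we claim no novelty for them.

\begin{lemma}\label{lem:reals}
If $X\subseteq\T$ and $\phi\colon X\to\T$ is elementary, then so is $\phi\cup\id_\R$.
\end{lemma}
\begin{proof}
Let $a$ be a tuple from $X$ and $\psi$ a formula. By \cite[Proposition~16.6.7]{ADH}, the set $Z_a:=\{r\in\R:\T\models\psi(a,r)\}$ is a finite union of points and intervals. The type of $a$ records the number of boundary points of $Z_a$, the cut of each in $\Q$, and which of these points and of the complementary intervals lie in $Z_a$. Hence $Z_a=Z_{\phi(a)}$. So $\phi$ stays elementary when extended by $r\mapsto r$ for any one $r\in\R$, and we can iterate.
\end{proof}

\begin{lemma}\label{lem:isolated}
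Let $F\supseteq\R$ be a differential subfield of $\T$, and let $y\in\T$ be differentially algebraic over $F$. Then the type of $y$ over $F$ is isolated.
\end{lemma}
\begin{proof}
Take a countable elementary substructure $(M,F_0)$ of the pair $(\T,F)$ with $y\in M$. Then $F_0$ contains the constants of $M$, and $y$ is differentially algebraic over $F_0$. Give $F_0$ the $\Lambda\Omega$-structure induced by $M$, and let $N\subseteq M$ be a Newton--Liouville closure of it \cite[16.4.8]{ADH}. By quantifier elimination \cite[16.0.1]{ADH}, $N$ is an elementary substructure of $M$ and is prime over $F_0$. By \cite[16.0.3]{ADH}, $N$ has no proper differentially algebraic $H$-field extension with the same constants, so $y\in N$. (This description of $N$ is also in \cite{ADHrel}.)

Prime models in a countable language are atomic, so some formula $\varphi(Y)$ over $F_0$ isolates the type of $y$ over $F_0$. For each formula $\psi$, the pair $(M,F_0)$ thus satisfies: for all tuples $b$ from $F_0$, if $\psi(b,y)$ holds, then $\varphi(Y)$ implies $\psi(b,Y)$. The same is then true in $(\T,F)$, so $\varphi$ isolates the type of $y$ over $F$.
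\end{proof}

\begin{lemma}\label{lem:unbounded}
Let $\varepsilon_j:=\ell_j\ex^{-x}$ for $j\in\N$, and $\varepsilon_i:=0$ for $i\in J\setminus\N$. Then $\phi_\varepsilon\colon F_*\to\T$ is elementary, but its restriction to $\{x,\ex^x,f_0,f_1,\dots\}$ does not extend to an elementary map into $\T$ defined at $g:=\sum_jf_j\ex^{-2jx}$.
\end{lemma}
\begin{proof}
On each differential subfield finitely generated over $\R$, the map $\phi_\varepsilon$ agrees with an automorphism, by Theorem~A. So it is elementary. For each $n$ take $k_n\in\N$ with $\big|g-\sum_{j<n}f_j\ex^{-2jx}\big|<x^{k_n}\ex^{-2nx}$. An image $h$ of $g$ would satisfy
$$\Big|h-\sum_{j<n}\big(f_j\ex^{-2jx}+\ell_j\ex^{-(2j+1)x}\big)\Big|\ <\ x^{k_n}\ex^{-2nx}\qquad\text{for all }n.$$
Then $\ell_j\ex^{-(2j+1)x}\in\supp h$ for all $j$, which is impossible for $h\in\T$.
\end{proof}

\begin{proof}[Proof of Corollary~D]
By Lemma~\ref{lem:reals}, an elementary bijection $X\to X^*$ between bounded sets extends to an isomorphism $\R\langle X\rangle\to\R\langle X^*\rangle$ of bounded ordered differential fields. So (i) follows from Theorem~A and Lemma~\ref{lem:unbounded}. The sign condition in (ii) says that $a\mapsto b$ defines such an isomorphism $\R\langle a\rangle\to\R\langle b\rangle$, so (ii) also follows from Theorem~A.

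For (iii), put $F:=\R\langle X\rangle$. An automorphism fixing $X$ pointwise fixes everything definable over $F$. Let $y\in\T$ be not definable over $F$. By Theorem~A it suffices to find $z\ne y$ in $\T$ such that $R(y)$ and $R(z)$ have the same sign for all $R\in F\{Y\}$. If $y$ is differentially algebraic over $F$, then the formula isolating its type has a second solution $z$, and we are done. Otherwise take $p\ge0$ with $F\langle y\rangle\subseteq\T_p$ and any $z\ne y$ in $y+\fo_p$. For $R\ne0$ we have $R(y)\in\T_p^\times$ and $R(z)-R(y)\in\fo_p$, so $R(z)\sim R(y)$.
\end{proof}

\end{document}
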